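\documentclass[twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\let\leq\leqslant
\let\geq\geqslant
\let\phi\varphi

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title{Massey's Theme on the Unit Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2021, Rioul sharpened Massey's lower bound on guessing entropy and extended it to R\'enyi and Arimoto entropies of every order $\alpha>\frac12$. His derivation turns the number of guesses into a continuous variable and then solves a maximum entropy problem. We give a proof that needs neither step. The probabilities are laid end to end on the unit interval, and the midpoints of the pieces serve as weights in H\"older's inequality. The same weights work for all orders, and the constant in the bound is a power mean of a uniform variable. With other weights, the same inequality gives short derivations of the bounds for guessing moments and for fixed variance. All constants, ranges of parameters and strict inequalities are preserved.
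\end{abstract}

\begin{IEEEkeywords}
Arimoto's conditional entropy, guessing entropy, guessing moments, H\"older's inequality, Massey's inequality, midpoint rule, R\'enyi entropy, Rioul's inequality.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{M}{assey} showed in 1994~\cite{Massey94} that the least average number $G(X)$ of guesses needed to find a secret $X$ is at least $\frac14e^{H(X)}+1$, provided that $H(X)\geq\log4$. (Our logarithms are natural. For entropies in bits, read $2^H$ in place of $e^H$.) Rioul~\cite{Rioul22} removed the proviso and obtained the asymptotically optimal constants:
\begin{equation}\label{eq-shannon}
G(X)>\frac{e^{H(X)}}{e}+\frac12.
\end{equation}
More generally, he proved that for every order $\alpha>\frac12$ and any side information $Y$,
\begin{equation}\label{eq-main}
G(X|Y)>c_\alpha\,e^{H_\alpha(X|Y)}+\frac12,
\end{equation}
where $H_\alpha(X|Y)$ is Arimoto's conditional entropy and
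\begin{equation}\label{eq-c}
c_\alpha\triangleq\Bigl(2-\frac1\alpha\Bigr)^{\frac{\alpha}{1-\alpha}}\quad(\alpha\ne1),
\qquad c_1\triangleq\frac1e.
\end{equation}
Among the many inequalities of~\cite{Rioul22}, we regard~\eqref{eq-main}, stated there as Theorems~12 and~13, as the main result. Our purpose is to prove it more simply.

The original proof has three stages. First, uniform noise is added to the number of guesses, and the discrete entropy is identified with a differential one. Next, this differential entropy is bounded by a Kullback-type inequality, obtained from the R\'enyi divergence between escort densities. Finally, the maximizing ``$\alpha$-exponential'' density is normalized and fitted to the prescribed mean; it has a heavy tail for $\alpha<1$ and compact support for $\alpha>1$.

Later arguments also go through a maximizer. For $\alpha=1$, T\u{a}n\u{a}sescu \emph{et al.}~\cite[Thm.~1]{Tanasescu21} start from the extremality of the geometric law and compare its entropy with~\eqref{eq-shannon} by differentiating twice. For finite alphabets, B\'eguinot and Rioul~\cite{Beguinot24} determine the discrete maximizers for every $\alpha$, which gives optimal bounds in parametric form.

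In fact no maximizer is needed. Let $p_k$ be the probability that the $k$th guess is the correct one. Cut $(0,1)$, from right to left, into intervals of lengths $p_1,p_2,\ldots$ Their midpoints $m_k$ add up to $G(X)-\frac12$. Gibbs' inequality and the midpoint rule for a convex function then give
\begin{equation}\label{eq-oneline}
\begin{aligned}
H(X)-\log\bigl(G(X)-\tfrac12\bigr)&\leq\sum_kp_k\log\frac1{m_k}\\
&<\int_0^1\log\frac1u\d u=1,
\end{aligned}
\end{equation}
which is~\eqref{eq-shannon}. For any other order, H\"older's inequality replaces Gibbs', and the only integral to compute is $\int_0^1u^{1-1/\alpha}\d u$.

The closest earlier idea known to us is due to Rao, Chen, Vemuri and Wang~\cite{Rao04}. To compare cumulative residual entropy with differential Shannon entropy, they apply the log-sum inequality to a density and a function of its tail, and then take the tail as the variable of integration; see~\cite{Alte26} for a recent use of this device. The intervals and their midpoints are familiar from Shannon--Fano--Elias coding~\cite[\S\,5.9]{CoverThomas}, and H\"older's inequality was brought to guessing by Arikan~\cite{Arikan96}. Our contribution is the observation that the midpoints, used as weights, give exactly~\eqref{eq-main} for all orders at once.

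Section~\ref{sec-general} fixes notation and puts H\"older's inequality in a convenient form. Section~\ref{sec-mean} contains the midpoint argument. Section~\ref{sec-guess} deduces~\eqref{eq-main} and then treats guessing moments, and Section~\ref{sec-conclusion} concludes. The appendices, which are not needed for~\eqref{eq-main}, evaluate the constant for moments and derive the bound for fixed variance.

\section{General Approach}\label{sec-general}

\subsection{Entropies and Power Means}

The secret $X$ takes finitely or countably many values, and $Y$ is an arbitrary random variable. For $0<\alpha<\infty$, $\alpha\neq1$, the R\'enyi and Arimoto entropies are
\begin{align}
H_\alpha(X)&\triangleq\frac1{1-\alpha}\log\sum_xp(x)^\alpha,\\
H_\alpha(X|Y)&\triangleq\frac{\alpha}{1-\alpha}\log\E\Bigl[\Bigl(\sum_xp(x|Y)^\alpha\Bigr)^{1/\alpha}\Bigr],
\end{align}
while $H_1=H$ is Shannon's entropy. Throughout, we write
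\begin{equation}
r\triangleq1-\frac1\alpha<1.
\end{equation}
The power means of a random variable $Z\geq0$ are
\begin{equation}
M_s(Z)\triangleq(\E Z^s)^{1/s}\quad(s\ne0),\qquad M_0(Z)\triangleq e^{\E\log Z},
\end{equation}
with $M_s(Z)=0$ if $s\leq0$ and $\P(Z=0)>0$. By Jensen's inequality they are nondecreasing in $s$. Setting $N(y)\triangleq e^{H_\alpha(X|Y=y)}$, the definition of conditional entropy becomes, for every $\alpha$ including $\alpha=1$,
\begin{equation}\label{eq-arimoto}
e^{H_\alpha(X|Y)}=M_{-r}\bigl(N(Y)\bigr).
\end{equation}

\subsection{An Inequality of the H\"older Type}

The following lemma is standard. It is the $\alpha$-Gibbs inequality of~\cite{Rioul22,Beguinot24} without normalization; see also~\cite{Arikan96} and~\cite[Thm.~1]{SasonVerdu18}. We include its proof.

\begin{lemma}\label{lem-holder}
Let $K$ have distribution $(p_k)$, and let $w_k\geq0$ be weights with finite sum $W$ such that $M_r(w_K)>0$. Then
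\begin{equation}\label{eq-holder}
W\geq M_r(w_K)\,e^{H_\alpha(K)}.
\end{equation}
\end{lemma}

\begin{proof}
Discard the indices with $p_k=0$, which can only decrease $W$. If $\alpha\leq1$, the remaining weights are positive. For $\alpha=1$, sum the inequalities
\[
p_k\log\frac1{p_k}\leq p_k\log\frac W{w_k}+\frac{w_k}W-p_k,
\]
which follow from $\log z\leq z-1$. For $\alpha\ne1$, H\"older's inequality gives
\begin{align*}
\textstyle\sum p_kw_k^r&\leq\textstyle\bigl(\sum p_k^\alpha\bigr)^{1/\alpha}\,W^r&&(\alpha>1),\\
\textstyle\sum p_k^\alpha&\leq\textstyle\bigl(\sum p_kw_k^r\bigr)^\alpha\,W^{1-\alpha}&&(\alpha<1),
\end{align*}
the second because $p_k^\alpha=(p_kw_k^r)^\alpha w_k^{1-\alpha}$. Raise these to the positive powers $\frac1r$ and $\frac1{1-\alpha}$, respectively.
\end{proof}

\section{The Massey-Type Inequality for Fixed Mean}\label{sec-mean}

\begin{theorem}\label{thm-mean}
Let $K\geq1$ be integer-valued with finite mean. For every $\alpha>\frac12$,
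\begin{equation}\label{eq-mean}
\E K-\tfrac12>c_\alpha\,e^{H_\alpha(K)}.
\end{equation}
\end{theorem}

\begin{proof}
For $k\geq1$, the interval $I_k=\bigl(\P(K>k),\P(K\geq k)\bigr]$ has length $p_k=\P(K=k)$ and midpoint
\begin{equation}
m_k\triangleq\P(K\geq k)-\tfrac12p_k.
\end{equation}
These intervals partition $(0,1]$, and $\sum_km_k=\E K-\frac12$.

Let $f(u)=u^r/r$, or $f(u)=\log u$ if $r=0$. Since $-1<r<1$, this function is increasing, strictly concave and integrable on $(0,1]$. It lies below its tangent at $m_k$, so that $p_kf(m_k)>\int_{I_k}f$ whenever $p_k>0$. Summing gives $\E f(m_K)>\E f(U)$, where $U$ is uniform on $(0,1)$. Applying $f^{-1}$ gives $M_r(m_K)>M_r(U)$. By Lemma~\ref{lem-holder},
\begin{equation}
\E K-\tfrac12\geq M_r(m_K)\,e^{H_\alpha(K)}>M_r(U)\,e^{H_\alpha(K)}.
\end{equation}
Finally, $M_r(U)=(1+r)^{-1/r}$ for $r\neq0$ and $M_0(U)=1/e$. In both cases this is $c_\alpha$.
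\end{proof}

\begin{remark}
Each feature of the bound can be read off the proof. The term $\frac12$ is half the total length of the intervals. The inequality is strict because $f$ is strictly concave. The condition $\alpha>\frac12$, which cannot be relaxed~\cite[\S\,IV-C]{Rioul22}, says that $u^r$ is integrable at the origin.
\end{remark}

\begin{remark}
If $X\geq0$ is integer-valued with mean $\mu$, then $K=X+1$ gives $H_\alpha(X)<\log(\mu+\frac12)-\log c_\alpha$. These are Theorems~8 and~9 of~\cite{Rioul22}.
\end{remark}

\section{Application to Guessing}\label{sec-guess}

List the values of $X$ in order of nonincreasing probability, and let $K$ be the position of $X$ in the list. This is the number of guesses made by an optimal strategy, and $H_\alpha(K)=H_\alpha(X)$. For $\rho>0$, the guessing moment is $G_\rho(X)\triangleq\E K^\rho$, and $G_\rho(X|Y)$ is the average over $y$ of $G_\rho(X|Y=y)$. The guessing entropy is $G=G_1$. We assume these quantities finite, since otherwise there is nothing to bound. Taking $Y$ constant gives the statements without side information.

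\subsection{Rioul's Inequality}

\begin{theorem}[Main Theorem; {\cite[Thms.~12, 13]{Rioul22}}]\label{thm-main}
For every $\alpha>\frac12$,
\[
G(X|Y)>c_\alpha\,e^{H_\alpha(X|Y)}+\tfrac12.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-mean}, $G(X|Y=y)-\frac12>c_\alpha N(y)$ for almost every $y$. Averaging over $y$ and using $1>-r$, we get
\[
G(X|Y)-\tfrac12>c_\alpha M_1\bigl(N(Y)\bigr)\geq c_\alpha M_{-r}\bigl(N(Y)\bigr).
\]
By~\eqref{eq-arimoto}, this is the claim.
\end{proof}

\begin{example}
For $\alpha=2$ the constant is $\bigl(\int_0^1\sqrt u\d u\bigr)^2=\frac49$, and for $\alpha=\frac23$ it is $\bigl(\int_0^1u^{-1/2}\d u\bigr)^{-2}=\frac14$.
\end{example}

\subsection{Extension to Guessing Moments}

For moments of arbitrary order we keep Lemma~\ref{lem-holder} and change the weights. The method here is classical. It is Hardy's proof~\cite{Hardy36} of Carlson's inequality~\cite{Carlson34}, of which Reeves~\cite{Reeves17} gave a version for differential R\'enyi entropies with $\alpha<1$. The weights have the shape of the escorts of the maximizers in~\cite{Rioul22,Beguinot24}, but they need not be normalized and none of their moments has to be computed.

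Let $\rho>0$ and $\alpha>\frac1{1+\rho}$, that is, $r>-\rho$. For $t\geq0$, put
\begin{equation}\label{eq-phi}
\phi(t)\triangleq
\begin{cases}
\bigl(1+\frac r\rho(1-t^\rho)\bigr)_+^{1/r}&\text{if $r\neq0$,}\\[1ex]
e^{(1-t^\rho)/\rho}&\text{if $r=0$,}
\end{cases}
\end{equation}
where $z_+=\max(z,0)$. This function is nonincreasing, and strictly decreasing near $0$. When $r<0$, the expression in parentheses is positive and $\phi$ decays like $t^{\rho/r}$, with $\rho/r<-1$. In all cases, therefore,
\begin{equation}
C_{\alpha,\rho}\triangleq\int_0^\infty\phi(t)\d t<\infty.
\end{equation}
For any random variable $T\geq0$,
\begin{equation}\label{eq-unit}
\E T^\rho=1\quad\Longrightarrow\quad M_r\bigl(\phi(T)\bigr)\geq1.
\end{equation}
Indeed, for $r\leq0$ there is equality by linearity of expectation, and for $r>0$ taking the positive part can only increase the mean.

\begin{theorem}[{\cite[Thms.~14, 15]{Rioul22}}]\label{thm-moments}
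For $\rho>0$ and $\alpha>\frac1{1+\rho}$,
\begin{equation}\label{eq-moments}
G_\rho(X|Y)>\frac{e^{\rho H_\alpha(X|Y)}}{C_{\alpha,\rho}^{\,\rho}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $s=G_\rho(X)^{1/\rho}$. By~\eqref{eq-unit} with $T=K/s$, Lemma~\ref{lem-holder} and the monotonicity of $\phi$,
\[
e^{H_\alpha(X)}\leq\sum_{k\geq1}\phi(k/s)<\int_0^\infty\phi(t/s)\d t=s\,C_{\alpha,\rho}.
\]
Apply this to $X$ given $Y=y$, raise to the power $\rho$ and average. Since $\rho>-r$,
\[
C_{\alpha,\rho}\,G_\rho(X|Y)^{1/\rho}>M_\rho\bigl(N(Y)\bigr)\geq M_{-r}\bigl(N(Y)\bigr),
\]
and~\eqref{eq-arimoto} concludes the proof.
\end{proof}

Appendix~\ref{app-constant} checks that $C_{\alpha,\rho}^{\,\rho}$ is the constant of~\cite{Rioul22}.

\begin{example}
For $\rho=2$ and $\alpha=\frac12$ we have $\phi(t)=2/(1+t^2)$, whose integral is $\pi$. Thus $G_2(X)>e^{2H_{1/2}(X)}/\pi^2$, which is Carlson's inequality for the sequence $(\sqrt{p_k})$.
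\end{example}

\section{Conclusion}\label{sec-conclusion}

Rioul's inequality follows from H\"older's inequality and the midpoint rule, with one comparison of power means for side information. Since the weights come from the distribution itself, the proof uses no differential entropy and no extremal law, and it has no parameter to fit or optimize.

The bounds for moments and for variance can also be obtained without differential entropy, although there the weights still reflect the known maximizers. It would be interesting to find weights built from the distribution in those cases too. The refinements that~\cite{Rioul22} obtains by Poisson summation, and its finite-alphabet bounds for $\alpha\leq\frac12$, are separate results that we have not revisited.

\appendices

\section{Closed Form of the Constant in Theorem~\ref{thm-moments}}\label{app-constant}

For $\alpha=1$, the substitution $z=t^\rho/\rho$ gives
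\begin{equation}\label{eq-C1}
C_{1,\rho}=(\rho e)^{1/\rho}\,\Gamma(1+\tfrac1\rho).
\end{equation}
For $\alpha\ne1$, let $\kappa=1+\frac r\rho=\frac{(1+\rho)\alpha-1}{\rho\alpha}$. The substitution $z=|r|t^\rho/(\rho\kappa)$ gives
\[
C_{\alpha,\rho}=\kappa^{1/r}\Bigl(\frac{\rho\kappa}{|r|}\Bigr)^{1/\rho}\frac J\rho,
\]
where $J$ is a Beta integral. For $r>0$,
\[
J=\int_0^1z^{\frac1\rho-1}(1-z)^{\frac1r}\d z
=\frac{\Gamma(\frac1\rho)\Gamma(1+\frac1r)}{\Gamma(1+\frac1r+\frac1\rho)},
\]
and for $r<0$,
\[
J=\int_0^\infty z^{\frac1\rho-1}(1+z)^{\frac1r}\d z
=\frac{\Gamma(\frac1\rho)\Gamma(-\frac1r-\frac1\rho)}{\Gamma(-\frac1r)}.
\]
Using $\Gamma(x+1)=x\Gamma(x)$, together with $\frac1r=\frac\alpha{\alpha-1}$ and $1-\frac1r=\frac1{1-\alpha}$, we obtain $J=\Gamma(\frac1\rho)R/\kappa$, where
\[
R=\begin{cases}
\Gamma(\frac\alpha{\alpha-1})\big/\Gamma(\frac\alpha{\alpha-1}+\frac1\rho)&\text{if $\alpha>1$,}\\[1ex]
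\Gamma(\frac1{1-\alpha}-\frac1\rho)\big/\Gamma(\frac1{1-\alpha})&\text{if $\alpha<1$.}
\end{cases}
\]
Hence
\begin{equation}\label{eq-Calpha}
C_{\alpha,\rho}=\Bigl(\frac{(1+\rho)\alpha-1}{|\alpha-1|}\Bigr)^{\frac1\rho}\kappa^{\frac1{\alpha-1}}\,\Gamma(1+\tfrac1\rho)\,R.
\end{equation}
The $\rho$th powers of~\eqref{eq-C1} and~\eqref{eq-Calpha} are the denominators in Theorems~14 and~15 of~\cite{Rioul22}, respectively.

\section{The Massey-Type Inequality for Fixed Variance}\label{app-variance}

The averaging over unit cells below is Massey's idea~\cite{Massey88}, applied to the weights instead of the random variable.

\begin{theorem}[{\cite{Massey88}, \cite[Thm.~7]{Rioul22}}]
Let $X$ be integer-valued with mean $\mu$ and finite variance $\sigma^2$. For every $\alpha>\frac13$,
\begin{equation}\label{eq-variance}
H_\alpha(X)<\tfrac12\log\bigl(\sigma^2+\tfrac1{12}\bigr)+\log(2C_{\alpha,2}).
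\end{equation}
\end{theorem}

\begin{proof}
Take $\rho=2$ in~\eqref{eq-phi}, let $s=\sqrt{\sigma^2+1/12}$, and for $k\in\mathbb Z$ put
\[
z_k=\int_{k-1/2}^{k+1/2}\Bigl(\frac{t-\mu}s\Bigr)^2\d t=\frac{(k-\mu)^2+\frac1{12}}{s^2}.
\]
Then $\E z_X=1$, so~\eqref{eq-unit} and Lemma~\ref{lem-holder} give $e^{H_\alpha(X)}\leq\sum_k\phi(\sqrt{z_k})$. Since $r<1$, the function $z\mapsto\phi(\sqrt z)$ is convex, and strictly convex near $0$. By Jensen's inequality,
\[
\phi(\sqrt{z_k})\leq\int_{k-1/2}^{k+1/2}\phi\Bigl(\frac{|t-\mu|}s\Bigr)\d t,
\]
with strict inequality for a cell containing $\mu$. Summing over $k$ gives $e^{H_\alpha(X)}<2s\,C_{\alpha,2}$.
\end{proof}

Since $2\Gamma(\frac32)=\sqrt\pi$, formula~\eqref{eq-C1} gives Massey's constant $2C_{1,2}=\sqrt{2\pi e}$, and~\eqref{eq-Calpha} gives the constant of~\cite[Thm.~7]{Rioul22}.

\end{document}
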